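# Optimal rates for volatility estimation under microstructure noise with an unknown and possibly irregular distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal rate for estimating the integrated volatility of a continuous Itô semimartingale from $n$ observations contaminated by i.i.d. noise with a general density. Let $H(r)$ be the largest Hellinger distance between this density and its translates by at most $r$. Under a moment bound and a growth condition on $H$, the optimal rate is the solution of $\sqrt n\,r_nH(r_n)=1$. The lower bound holds even if the noise density is known and the volatility is constant. A single estimator, which uses no information about the noise, attains it without logarithmic loss. The known rates $n^{-1/4}$ for Gaussian noise and $n^{-1/3}$ for exponential noise are special cases, and every exponent in $[1/4,1/2)$ occurs. We also show that the growth condition cannot be dropped.

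*Keywords:* Itô semimartingale, high-frequency data, microstructure noise, Hellinger modulus, minimax rate, adaptive estimation.

## 1. Introduction

Prices recorded at high frequency are commonly described by

$$
Y_i=X_{i/n}+\varepsilon_i,\quad i=1,\dots,n,\qquad dX_t=\alpha_t\,dt+\sigma_t\,dW_t, \tag{1.1}
$$

where $W$ is a Brownian motion and the $\varepsilon_i$ are i.i.d. errors. The basic quantity of interest is the integrated volatility $\mathrm{IV}=\int_0^1\sigma_t^2\,dt$.

The optimal rate for $\mathrm{IV}$ is known for two kinds of noise. For Gaussian noise it is $n^{-1/4}$ [9, 14]. The multiscale, kernel and pre-averaging estimators [16, 3, 12] reach this rate for any noise with enough moments. For one-sided noise, Bibinger, Jirak and Reiß [7] discovered that block minima give the faster rate $n^{-1/3}$, and proved its optimality; see also [5]. Power laws at the boundary are a natural extension of their model (see the survey [6]), and we claim no priority for upper bounds based on minima in that special case.

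Thus the optimal rate depends on the shape of the noise distribution, and so does the method that attains it. This leaves two questions, which to our knowledge have remained open. What is the optimal rate for a general noise density? Can it be attained when that density is unknown? We answer both. With $H$ as in the abstract, the rate is the solution of

$$
\sqrt n\;r_n\,H(r_n)=1, \tag{1.2}
$$

and not knowing the density costs at most a constant factor. Equation (1.2) has a simple reading. Over a block of $nr^2$ observations the price moves by about $r$. The block can detect such a move when $nr^2H(r)^2$ is at least of order one. There are $r^{-2}$ blocks, and averaging over them leaves an error of order $r$.

Our construction takes its main idea from Todorov and Tauchen [15]. To test for local Gaussianity, they normalize each increment by a block estimate of volatility that leaves the increment out, and pool the results in one empirical distribution. The pooled distribution is far more accurate than the block estimates, whose errors average out. They also observe that in the presence of noise it carries information about the noise law.

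We apply this scheme with location in place of scale. Pooling locally centered observations determines the noise density at resolution $r_n$, although no single block could do so. We then locate the price on each block, using a pooled density that leaves the block out. The local errors are as large as the price increments themselves, but they average out in the final statistic.

Several other tools are borrowed. The role of the Hellinger modulus in location problems is classical [13, 11]; for the limits of adaptation to it from a single sample, see [8]. Our fits are $\rho$-estimators [1, 2] with a code-length penalty as in [4]. Regularizing a location model by adding Gaussian noise appears in [10], and our autocovariance correction is that of Zhou [17]. Revealing part of the Brownian path to obtain a lower bound is a device of [9, 7].

Section 2 contains the assumptions and Section 3 the estimator. Sections 4 and 5 give the upper and lower bounds, and Section 6 gives examples. All proofs are in Section 7.

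## 2. Setup

The process $X$ is defined on a filtered space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$, with progressively measurable coefficients. The errors are defined on an extension, are independent of $\mathcal F$, and have density $f$. They need not be centered.

For densities $g,g'$ and $u\in\mathbb R$, write

$$
d(g,g')=\|\sqrt g-\sqrt{g'}\|_{L^2},\qquad g^u=g(\cdot-u),\qquad H_g(r)=\sup_{|u|\le r}d(g,g^u).
$$

The function $H_g$ is continuous, nondecreasing, and positive for $r>0$. Hence $\sqrt n\,rH_g(r)=1$ has a unique solution $r_n(g)$. For the true density we write $h(u)=d(f,f^u)$, $H=H_f$ and $r_n=r_n(f)$. The two assumptions involve one constant $A\ge2$.

**Assumption A.** We have $|X_0|,|\alpha_t|,|\sigma_t|\le A$ and $\mathbb E|\sigma_t-\sigma_u|^2\le A|t-u|$ for all $t,u\in[0,1]$.

**Assumption B.**

- **B1.** $\mathbb E\varepsilon_1^8\le A$.
- **B2.** $H(Ar)\ge 2H(r)$ for $0<r\le 1/A$.

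Assumption A allows leverage, volatility jumps and vanishing volatility. Condition B2 holds for some $A$ whenever $H(r)\asymp r^{a}\ell(r)$ near zero, with $a>0$ and $\ell$ slowly varying. It places no restriction on the number, position or type of the singularities of $f$.

## 3. An estimator based on pooled, locally centered observations

We use one fitting rule twice. Let $\mathcal Q$ be a finite family, each member $q$ of which assigns a density $q_i$ to each of the data points $y_1,\dots,y_m$. Let $w\ge0$ be a penalty on $\mathcal Q$. With $0/0=0$, put

$$
\Psi(q,q')=\sum_{i=1}^m\frac{\sqrt{q_i'(y_i)}-\sqrt{q_i(y_i)}}{\sqrt{q_i'(y_i)}+\sqrt{q_i(y_i)}}.
$$

The *$\rho$-fit* is a minimizer over $q\in\mathcal Q$ of

$$
\Upsilon(q)=\max_{q'\in\mathcal Q}\{\Psi(q,q')-16w(q')\}+16w(q). \tag{3.1}
$$

Our scales are $\mathcal S_n=\{2^{-l}:l\ge1,\ 4^l\le n\}$. At scale $s$, block $j\ge0$ consists of the indices $jk_s+1,\dots,(j+1)k_s$, where $k_s=\lfloor ns^2\rfloor$. Let $\mathcal T_s$ be the set of histogram densities on the cells $[is,(i+1)s)$, $-\lceil s^{-5/4}\rceil\le i<\lceil s^{-5/4}\rceil$, whose cell probabilities are multiples of $s^4$.

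**Step 1: pooling.** Take the first $m$ observations. A candidate $q$ consists of a scale $s\in\mathcal S_n$, a histogram $g\in\mathcal T_s$, and a center $\theta_j\in s\mathbb Z\cap[-n,n]$ for each block that meets $\{1,\dots,m\}$. It assigns the density $g^{\theta_j}$ to the observations in block $j$. With $\theta_{-1}=0$, its penalty is

$$
w(q)=\log_2(1/s)+\log|\mathcal T_s|+\sum_j\big(2+|\theta_j-\theta_{j-1}|/s\big).
$$

Since $\sum_{z\in\mathbb Z}e^{-2-|z|}<1$, we have $\sum_qe^{-w(q)}\le1$. Let $\widehat f_m$ be the histogram of the $\rho$-fit, with ties broken in a fixed order.

**Step 2: local prices.** Fix $s\in\mathcal S_n$ and set

$$
k=k_s,\qquad N=\lfloor n/k\rfloor,\qquad J=\lceil s^{-4/3}\rceil,\qquad g=\widehat f_{Jk}.
$$

Thus $g$ uses only the blocks before block $J$. Draw standard normal variables $Z_i$ and uniform variables $U_j$ on $[0,1)$, independent of each other and of everything else. Put $Y_i'=Y_i+sZ_i$.

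For $J\le j<N$, apply (3.1) with $w=0$ to the $Y_i'$ in block $j$. The candidates assign $g^\theta$ to every observation, where

$$
\theta\in s(U_j+\mathbb Z),\qquad |\theta-Y'_{jk+1}|\le n.
$$

Let $T_j$ be the smallest minimizing $\theta$.

**Step 3: aggregation.** Define

$$
Q_j=(T_{j+1}-T_j)^2+2(T_{j+1}-T_j)(T_{j+2}-T_{j+1}),
$$

$$
\widehat{\mathrm{IV}}(s)=\sum_{j=J}^{N-3}Q_j+\sum_{j=J}^{2J-1}Q_j. \tag{3.2}
$$

The second sum stands in for the initial blocks that were spent on $g$.

**Step 4: choice of scale.** Let $\widehat s$ be the power of two in $[r_n(\widehat f_n),2r_n(\widehat f_n))$, and set $\widehat{\mathrm{IV}}_n=\widehat{\mathrm{IV}}(\widehat s)$. If $\widehat s\notin\mathcal S_n$, or if $N<2J+2$ at this scale, set $\widehat{\mathrm{IV}}_n=0$.

Nothing in this construction depends on $f$ or $A$.

## 4. Rate of convergence of $\widehat{\mathrm{IV}}_n$

**Theorem 1.** *For every $A\ge2$,*

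$$
\lim_{x\to\infty}\limsup_{n\to\infty}\ \sup\ \mathbb P\big(|\widehat{\mathrm{IV}}_n-\mathrm{IV}|>x\,r_n(f)\big)=0,
$$

*where the supremum is over all $X$ and $f$ that satisfy Assumptions A and B. Moreover, $\widehat s/r_n(f)$ and its reciprocal are bounded in probability, uniformly over the same class.*

**Remark 1.** The bounds on $X$ can be localized. Suppose that $X$ coincides, up to each of a sequence of stopping times increasing to infinity, with a process satisfying Assumption A for some constant. Then $\widehat{\mathrm{IV}}_n-\mathrm{IV}=O_p(r_n)$, because the two processes give the same data whenever the stopping time exceeds one.

**Remark 2.** Adaptation is free because of a count of parameters. At scale $s$ the histogram costs about $s^{-5/4}\log(1/s)$ in penalty, while the $s^{-4/3}$ initial blocks cost a constant each. Learning the noise is therefore cheaper than following the price, which must be done even when $f$ is known.

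**Remark 3.** Theorem 1 concerns rates only, and we prove no central limit theorem. Step 1 searches an exponentially large family, so we make no claim about computational efficiency. Price jumps, dependent errors and errors with atoms are not covered.

## 5. Optimality

Let $P_\sigma$ be the law of $(Y_1,\dots,Y_n)$ when $X=\sigma W$ with constant $\sigma$.

**Theorem 2.** *Under Assumption B there is $c=c(A)>0$ such that, for $n\ge n_0(A)$, every estimator $V_n$ satisfies*

$$
\max_{\sigma\in\{1,\,1+cr_n\}}P_\sigma\big(|V_n-\sigma^2|\ge c\,r_n\big)\ge\tfrac14. \tag{5.1}
$$

*The estimator may be randomized and may depend on $f$.*

Theorems 1 and 2 show that $r_n(f)$ is the optimal rate for each individual density in the class. The next result shows that some condition like B2 is needed.

**Theorem 3.** *There are a continuous density $f$ with all moments finite, constants $c,K>0$, and a sequence of sample sizes along which $r_n(f)\le Kn^{-1/2}\log n$, while (5.1) holds with $r_n$ replaced by $n^{-1/4}(\log n)^{-1/2}$.*

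## 6. Examples

All densities below are assumed to satisfy B1.

*Finite Fisher information.* If $f$ has Fisher information $I<\infty$, then $H(r)\sim r\sqrt I/2$ and $r_n\sim(4/(nI))^{1/4}$. If $I=\infty$, then $\sqrt f$ has no square-integrable derivative, so $H(r)/r\to\infty$. Under Assumption B, therefore, *the rate $n^{-1/4}$ is optimal if and only if the noise has finite Fisher information.*

*Discontinuous densities.* Suppose that $\sqrt f$ has finitely many jumps, at least one, and is absolutely continuous with a square-integrable derivative between them. Then $h(u)^2\asymp|u|$ near zero and $r_n\asymp n^{-1/3}$. This covers exponential and uniform noise. It also covers densities that are positive on the whole line, where there is no boundary for block minima to exploit. The conditions of [7] concern only the boundary, so their class and ours are not nested.

*Gamma noise.* If $f(x)\propto x^{a-1}e^{-x}$ on $(0,\infty)$, Plancherel's identity gives

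$$
h(u)^2\propto\int(1-\cos\omega u)\,(1+4\omega^2)^{-(a+1)/2}\,d\omega.
$$

Hence

$$
r_n\asymp
\begin{cases}
n^{-1/(2+a)},&0<a<2,\\
(n\log n)^{-1/4},&a=2,\\
n^{-1/4},&a>2.
\end{cases}
$$

The symmetric density proportional to $|x|^{a-1}e^{-|x|}$, $0<a<1$, also has $r_n\asymp n^{-1/(2+a)}$. The same estimator attains all of these rates.

## 7. Proofs

The letter $K$ denotes a constant that may change between occurrences. It depends only on $A$ and, where one has been fixed, on a further constant $L$. The same applies to the meaning of "large $n$".

We use three standard facts. The function $d^2$ is jointly convex. It is subadditive over product measures. Along a differentiable family of densities with Fisher information $I_x$, the distance between the members at $x_0<x_1$ is at most $\frac12\int_{x_0}^{x_1}\sqrt{I_x}\,dx$.

### 7.1. Preliminary results

Put $\gamma=\log2/\log A$.

**Lemma 1.** *For every density, $H(xr)\le(1+x)H(r)$ for all $x,r>0$. Under Assumption B,*

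$$
H(xr)\ge x^\gamma H(r)/2\qquad(x\ge1,\ xr\le1), \tag{7.1}
$$

$$
h(u)\ge(|u|\wedge1)/K,\qquad h(u)\ge H(|u|\wedge1)/K. \tag{7.2}
$$

*For large $n$, we have $r_n\le Kn^{-1/4}$ and $nr_n^2=H(r_n)^{-2}\ge n^{\gamma/2}/K$.*

*Proof.* The function $h$ is even and subadditive, which gives the first claim. Iterating B2 gives (7.1).

By B1, $f$ gives mass at least $1-2^{-8}$ to $[-2A,2A]$. Hence $h(u)\ge1/2$ for $|u|\ge5A$. For any $u\ne0$, take $m=\lceil5A/|u|\rceil$. Then $h(u)\ge h(mu)/m\ge1/(2m)$, which is the first bound in (7.2).

Let $|u|\le1/A$. Every $v$ with $|v|\le A|u|$ is of the form $mu+u'$, with an integer $|m|\le A$ and $|u'|\le|u|$. Therefore

$$
2H(|u|)\le H(A|u|)\le Ah(u)+H(|u|).
$$

This proves the second bound in (7.2) for such $u$. For $|u|>1/A$ it follows from the first, since $H\le\sqrt2$.

Finally, (7.1) and (7.2) give $r/K\le H(r)\le Kr^\gamma$ for $r\le1$. Insert these bounds in (1.2). ∎

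The next lemma is a finite version of the basic bound of [1, 2]. We prove it in the form we need.

**Lemma 2.** *Let $y_1,\dots,y_m$ be independent with densities $p_i$, and put $D(q)^2=\sum_id(p_i,q_i)^2$. Fix $q_0\in\mathcal Q$. There is a random variable $S\ge e^{-w(q_0)}$ with*

$$
\mathbb ES\le e^{D(q_0)^2/12}\sum_{q\in\mathcal Q}e^{-w(q)-D(q)^2/512}
$$

*and the following property. The $\rho$-fit $\widehat q$ computed within any subfamily that contains $q_0$, even a data-dependent one, satisfies*

$$
D(\widehat q)^2\le1024\,(\log S+w(q_0)).
$$

*Proof.* Consider one observation with density $p$, and two candidate densities $q,q'$. Put

$$
u=\frac{\sqrt{q'}+\sqrt q}2,\qquad v=\frac{\sqrt{q'}-\sqrt q}2,\qquad e=\sqrt p-u,\qquad t=\frac vu.
$$

Let $a=d(p,q)$ and $b=d(p,q')$. Then $|t|\le1$, $\langle u,v\rangle=0$, $a^2-b^2=4\langle e,v\rangle$ and $a^2+b^2=2\|e\|^2+2\|v\|^2$. Also $4\|v\|^2\ge(b-a)^2\ge b^2/2-a^2$. Since $p=(u+e)^2$,

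$$
\int tp=2\langle e,v\rangle+\int te^2\le a^2-\|v\|^2\le\tfrac54a^2-\tfrac18b^2,
$$

$$
\int t^2p\le2\|v\|^2+2\|e\|^2=a^2+b^2.
$$

Using $e^x\le1+x+x^2$ for $|x|\le1$, together with independence, we obtain

$$
\mathbb E\,e^{\Psi(q_0,q)/16}\le\exp\{D(q_0)^2/12-D(q)^2/256\}.
$$

Hence

$$
S=\sum_{q\in\mathcal Q}\exp\{\Psi(q_0,q)/16+D(q)^2/512-w(q)\}
$$

satisfies both stated bounds. For every $q$,

$$
\Psi(q_0,q)-16w(q)\le16\log S-D(q)^2/32.
$$

In any subfamily containing $q_0$, this gives $\Upsilon(q_0)\le16\log S+16w(q_0)$. Since $\Psi$ is antisymmetric, it also gives

$$
\Upsilon(\widehat q)\ge-\Psi(q_0,\widehat q)+16w(\widehat q)-16w(q_0)\ge D(\widehat q)^2/32-16\log S-16w(q_0).
$$

The claim follows from $\Upsilon(\widehat q)\le\Upsilon(q_0)$. ∎

**Lemma 3.** *Let $(p_z)$ be a measurable family of densities and let $Z,Z'$ be independent standard normal variables. If $\lambda(Z)$ is centered and square integrable, then*

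$$
\int\frac{(\mathbb E[\lambda(Z)p_Z])^2}{\mathbb E\,p_Z}\le\mathbb E\big[(\lambda(Z)-\lambda(Z'))^2\,d(p_Z,p_{Z'})^2\big].
$$

*Proof.* Pointwise, we have

$$
\mathbb E[\lambda(Z)p_Z]=\tfrac12\mathbb E\big[(\lambda(Z)-\lambda(Z'))(\sqrt{p_Z}-\sqrt{p_{Z'}})(\sqrt{p_Z}+\sqrt{p_{Z'}})\big].
$$

Apply the Cauchy–Schwarz inequality and $\mathbb E(\sqrt{p_Z}+\sqrt{p_{Z'}})^2\le4\mathbb Ep_Z$, and then integrate. ∎

### 7.2. Proof of Theorem 1

We study the pooled fit first, then a single block, then the sum (3.2) at a deterministic scale. The last part deals with the random scale.

#### 7.2.1. The pooled fit

**Lemma 4.** *Fix $L\ge1$. For large $n$ and $nr_n^{2/3}/L\le m\le n$,*

$$
\mathbb E\inf_{a\in\mathbb R}d(\widehat f_m,f^a)^2\le KH(r_n)^2.
$$

*Proof.* Choose $s\in\mathcal S_n$ with $r_n\le s<2r_n$. This is possible by Lemma 1.

We first approximate $f$. Let $\bar f$ be its average over the cells $[is,(i+1)s)$, $i\in\mathbb Z$. By convexity,

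$$
d(f,\bar f)^2\le\frac1s\int_{-s}^sh(u)^2\,du\le2H(s)^2.
$$

By B1, the mass outside the cells of $\mathcal T_s$ is at most $As^2$. Moving this mass inside and rounding the cell probabilities changes $\bar f$ by at most $Ks^2$ in $L^1$. The $L^1$ distance dominates $d^2$, and $s\le KH(s)$. Hence some $g\in\mathcal T_s$ satisfies $d(f,g)\le KH(s)$. Also, $\log|\mathcal T_s|\le Ks^{-5/4}\log(1/s)$.

The event $\sup_t|X_t|>n-1$ has probability at most $K/n^2\le KH(r_n)^2$, and we may discard it. Condition on $\mathcal F$. The observations are then independent with densities $p_i=f^{X_{i/n}}$.

Let $q_0$ have scale $s$ and histogram $g$, with $\theta_j$ a point of $s\mathbb Z$ nearest to $X_{jk_s/n}$. For $i$ in block $j$,

$$
d(p_i,q_{0,i})\le KH(s)\big(1+|X_{i/n}-\theta_j|/s\big).
$$

Each block has duration at most $s^2$, so $\mathbb ED(q_0)^2\le KmH(r_n)^2$. Similarly,

$$
\mathbb Ew(q_0)\le K\Big(s^{-5/4}\log(1/s)+\frac m{ns^2}\Big)\le KmH(r_n)^2.
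$$

The last step uses $mH(r_n)^2=m/(nr_n^2)\ge r_n^{-4/3}/L$.

Lemma 2, Jensen's inequality and $\sum_q e^{-w(q)}\le1$ now give $\mathbb ED(\widehat q)^2\le KmH(r_n)^2$. Each of the $m$ terms of $D(\widehat q)^2$ is at least $\inf_ad(\widehat f_m,f^a)^2$. ∎

#### 7.2.2. A single block

Fix $L\ge1$ and a scale $s\in\mathcal S_n\cap[r_n/L,Lr_n]$. By Lemma 1,

$$
1/K\le kH(s)^2\le K,\qquad n^{-1/2}\le s\le Kn^{-1/4}. \tag{7.3}
$$

Fix a density $g$ and a number $a$ with $d(g,f^a)\le LH(r_n)$ and $|a|\le n/4$.

For $v\in\mathbb R^k$, write $|v|=\max_i|v_i|$. Let $\mathbb E_v$ refer to a block with data $Y_i'=v_i+\varepsilon_i+sZ_i$, $i=1,\dots,k$, and an independent uniform variable $U$. Let $T$ be the statistic of Step 2 for this block, and put $\xi=T+a$.

**Lemma 5.** *For large $n$ and all $v,v'\in\mathbb R^k$,*

$$
\mathbb E_v\xi^4\le Ks^4(1+|v|/s)^K, \tag{7.4}
$$

$$
|\mathbb E_v\xi-\mathbb E_{v'}\xi|\le K|v-v'|\,(1+|v|/s+|v'|/s)^K. \tag{7.5}
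$$

*Proof.* Put $V=1+|v|/s$, and let $f_s$ be the density of $\varepsilon_1+sZ_1$. By convexity,

$$
d(f_s,f)^2\le\mathbb Eh(sZ_1)^2\le KH(s)^2.
$$

The data have densities $p_i=f_s^{v_i}$, so $d(p_i,f)\le KVH(s)$.

Write $D(\theta)$ for the distance in Lemma 2 associated with the candidate $g^\theta$. The triangle inequality and (7.3) give

$$
|D(\theta)-\sqrt k\,h(\theta+a)|\le KV.
$$

Together with (7.1) and (7.2), this yields

$$
D(\theta)^2\ge\frac1K\Big(\frac{|\theta+a|\wedge1}s\Big)^{2\gamma}-KV^2. \tag{7.6}
$$

Condition on $U$. Apply Lemma 2 with $w=0$ to the family $s(U+\mathbb Z)\cap[-2n,2n]$. Take as $q_0$ a grid point $\theta_0$ nearest to $-a$, so that $D(\theta_0)\le KV$. By (7.6) and (7.3),

$$
\mathbb E_vS\le e^{KV^2}\Big(K+\frac{Kn}{s}\,e^{-s^{-2\gamma}/K}\Big)\le e^{KV^2}.
$$

Let $G=\{|Y_1'|\le n/2\}$. On $G$, the window of Step 2 lies in our family and contains $\theta_0$. Lemma 2 and (7.6) then give, on $G$,

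$$
\Big(\frac{|\xi|\wedge1}s\Big)^{2\gamma}\le K(V^2+\log S).
$$

The probability that $\log S>KV^2+x$ is at most $e^{-x}$. Therefore

$$
\mathbb E_v[(|\xi|\wedge1)^b\,1_G]\le Ks^bV^{b/\gamma},\qquad b\in\{4,20\}.
$$

On $G$ we also have $|\xi|\le2n$, and hence

$$
\xi^4\le(|\xi|\wedge1)^4+16n^4(|\xi|\wedge1)^{20}.
$$

Since $n^4s^{16}\le K$, the contribution of $G$ satisfies (7.4). Outside $G$ we have $|\xi|\le4|Y_1'|$, so B1 gives

$$
\mathbb E_v[\xi^41_{G^c}]\le Kn^{-4}\,\mathbb E_v|Y_1'|^8\le Ks^4V^8.
$$

This proves (7.4).

Next, $f_s'=-s^{-1}\mathbb E[Zf^{sZ}]$. Lemma 3 bounds the Fisher information of $f_s$ by

$$
s^{-2}\,\mathbb E\big[(Z-Z')^2h(s(Z-Z'))^2\big]\le KH(s)^2/s^2.
$$

By (7.3), the laws of the block under $v$ and $v'$ are thus at distance at most $K|v-v'|/s$. By the Cauchy–Schwarz inequality, $|\mathbb E_v\xi-\mathbb E_{v'}\xi|$ is at most this distance times $(2\mathbb E_v\xi^2+2\mathbb E_{v'}\xi^2)^{1/2}$. Now (7.5) follows from (7.4). ∎

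#### 7.2.3. Averaging the local errors

Keep $L$ and $s$ as above, now with $g=\widehat f_{Jk}$. For large $n$ we have $N\ge2J+2$. Define

$$
E_{s,L}=\Big\{\inf_ad(g,f^a)<LH(r_n)\Big\}.
$$

We shall prove

$$
\mathbb E\big[|\widehat{\mathrm{IV}}(s)-\mathrm{IV}|\,1_{E_{s,L}}\big]\le Ks. \tag{7.7}
$$

The histogram $g$ takes finitely many values. On $E_{s,L}$ we can therefore choose $a$, as a function of $g$, with $d(g,f^a)<LH(r_n)$. Since $g$ is supported in $[-2n^{1/8},2n^{1/8}]$ and $H(r_n)\to0$, B1 forces $|a|\le n/4$ for large $n$. Thus Lemma 5 applies.

Let $t_j=jk/n$. Let $\mathcal G_j$ be generated by $\mathcal F_{t_j}$, the variables $\varepsilon_i,Z_i$ with $i\le jk$, and the $U_l$ with $l<j$. Both $g$ and $E_{s,L}$ are $\mathcal G_J$-measurable. In the rest of this part all variables are multiplied by $1_{E_{s,L}}$. This preserves martingale differences with index $j\ge J$.

Put

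$$
\xi_j=T_j-X_{t_j}+a,\qquad v_j=(X_{t_j+i/n}-X_{t_j})_{i\le k}.
$$

Shifting the data of a block by $x$, and $U_j$ by $x/s$ modulo one, shifts $T_j$ by $x$. The shift of $U_j$ preserves its law. Hence, given $\mathcal F\vee\mathcal G_j$, the variable $\xi_j$ has the law of $\xi$ under $\mathbb E_{v_j}$.

By the Burkholder–Davis–Gundy inequality, every moment of $|v_j|/s$ given $\mathcal G_j$ is bounded. So (7.4) gives $\mathbb E[\xi_j^4\mid\mathcal G_j]\le Ks^4$.

The conditional means $\mu_j=\mathbb E[\xi_j\mid\mathcal G_j]$ may be of order $s$, but they vary slowly. To see this, write $\varphi(v)=\mathbb E_v\xi$ and define

$$
\mu(x)=\mathbb E\,\varphi\big(x(B_{i/n})_{i\le k}\big),\qquad v_j^0=\sigma_{t_j}(W_{t_j+i/n}-W_{t_j})_{i\le k}.
$$

Here $B$ is a Brownian motion and $g$ is held fixed. Then

$$
\mu_j=\mathbb E[\varphi(v_j)\mid\mathcal G_j],\qquad \mu(\sigma_{t_j})=\mathbb E[\varphi(v_j^0)\mid\mathcal G_j].
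$$

By (7.5) and the Cauchy–Schwarz inequality,

$$
|\mu_j-\mu(\sigma_{t_j})|\le K\,\mathbb E\big[|v_j-v_j^0|^2\mid\mathcal G_j\big]^{1/2},
$$

and $|\mu(x)-\mu(x')|\le Ks|x-x'|$ for $|x|,|x'|\le A$. Assumption A and Doob's inequality give $\mathbb E|v_j-v_j^0|^2\le Ks^4$. Since also $\|\sigma_{t_{j+1}}-\sigma_{t_j}\|_2\le Ks$, we conclude that

$$
\|\mu_{j+1}-\mu_j\|_2\le Ks^2. \tag{7.8}
$$

Now set

$$
M_j=\int_{t_j}^{t_{j+1}}\sigma_t\,dW_t,\qquad\eta_j=\xi_j-\mu_j,\qquad\zeta_j=M_j-\eta_j.
$$

Each of these variables is $\mathcal G_{j+1}$-measurable, is centered given $\mathcal G_j$, and has $L^4$ norm at most $Ks$. By (7.8) and the bound on the drift,

$$
T_{j+1}-T_j=\zeta_j+\eta_{j+1}+R_j,\qquad\|R_j\|_2\le Ks^2.
$$

Dropping $R_j$ and $R_{j+1}$ changes $Q_j$ by at most $Ks^3$ in $L^1$. What remains of $Q_j$ equals

$$
M_{j+1}^2+(\zeta_j^2-\zeta_{j+1}^2)+2\zeta_jM_{j+1}+2(\zeta_j+\eta_{j+1})\eta_{j+2}.
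$$

The second term telescopes. The third and fourth are martingale difference sequences with $L^2$ norms at most $Ks^2$. So is $M_{j+1}^2-\int_{t_{j+1}}^{t_{j+2}}\sigma_t^2dt$. There are at most $N\le2s^{-2}$ terms. Hence, for $J\le j'\le N-3$,

$$
\Big\|\sum_{j=J}^{j'}Q_j-\int_{t_{J+1}}^{t_{j'+2}}\sigma_t^2\,dt\Big\|_1\le Ks.
$$

Apply this to the two sums in (3.2). Changing the endpoints of the integrals by a bounded number of blocks costs $O(s^2)$. The remaining discrepancy is

$$
\Big\|\int_0^{t_J}(\sigma_{t+t_J}^2-\sigma_t^2)\,dt\Big\|_1\le Kt_J^{3/2}\le Ks,
$$

because $t_J\le2s^{2/3}$. This proves (7.7).

#### 7.2.4. The random scale

Suppose that $\inf_ad(\widehat f_n,f^a)\le bH(r_n)$ for some $b\ge1$. Then

$$
\sup_r|H_{\widehat f_n}(r)-H(r)|\le2bH(r_n).
$$

At $r=r_n/(2b+2)$, this gives $\sqrt n\,rH_{\widehat f_n}(r)<1$. At $r=xr_n$ with $x^\gamma=4b+2$, inequality (7.1) gives $H_{\widehat f_n}(r)\ge H(r_n)$ for large $n$, and so $\sqrt n\,rH_{\widehat f_n}(r)>1$. Thus $r_n(\widehat f_n)$ lies between these two values of $r$.

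Fix $\delta>0$. By Lemma 4 with $m=n$ and Markov's inequality, there is $L_1$ such that, for large $n$,

$$
\widehat s\in\mathcal S^*:=\mathcal S_n\cap[r_n/L_1,L_1r_n]
$$

with probability at least $1-\delta$. This is the second assertion of the theorem.

The set $\mathcal S^*$ is deterministic and has at most $2\log_2L_1+1$ elements. For each $s\in\mathcal S^*$ we have $Jk\ge ns^{2/3}/2$, so Lemma 4 applies to $\widehat f_{Jk}$ with a constant depending only on $A$ and $L_1$. We may therefore choose $L\ge L_1$ with

$$
\sum_{s\in\mathcal S^*}\mathbb P(E_{s,L}^c)\le\delta.
$$

A union bound over $\mathcal S^*$ and (7.7) now give

$$
\mathbb P(|\widehat{\mathrm{IV}}_n-\mathrm{IV}|>xr_n)\le2\delta+K/x
$$

for large $n$. The constant depends only on $A$ and $\delta$, and $\delta$ is arbitrary. ∎

### 7.3. Proof of Theorem 2

We first show that for every density $f$ and $1\le\sigma\le2$,

$$
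d(P_1,P_\sigma)\le K_0(\sigma-1)\Big(1+\sum_{l\ge0}\min\{2^{l/2},\sqrt n\,H(2^{-l/2})\}\Big), \tag{7.9}
$$

where $K_0$ is universal. Use the Lévy–Ciesielski expansion

$$
W_t=Z_{-1}t+\sum_{l\ge0}\sum_{0\le m<2^l}Z_{lm}\Lambda_{lm}(t).
$$

The coefficients are independent standard normal variables. The tent functions of level $l$ have disjoint open supports and are bounded by $2^{-l/2}$. We regard the linear term as level $-1$.

Let $P^{(l)}$ be the law of the data when the levels below $l$ are multiplied by $\sigma$ and the others are unchanged. Then $P^{(-1)}=P_1$. Also $d(P^{(l)},P_\sigma)\to0$ as $l\to\infty$. This follows from convexity, the almost sure convergence of the expansion, and the continuity and boundedness of $h$.

To compare $P^{(l)}$ with $P^{(l+1)}$ for $l\ge0$, condition on the coefficients of all other levels. By convexity it suffices to bound the conditional distance. The observations in the open supports of the different $\Lambda_{lm}$ now form independent groups. The remaining observations do not depend on level $l$.

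Let group $m$ have size $n_{lm}$, so that $\sum_mn_{lm}\le n$. Let $p_z$ be its joint density when its coefficient equals $z$. By Lemma 1,

$$
d(p_z,p_{z'})^2\le2(1+|z-z'|)^2\,\kappa_{lm},\qquad\kappa_{lm}=\min\{1,n_{lm}H(2^{-l/2})^2\}.
$$

When the level is multiplied by $x\in[1,2]$, the group has density $\mathbb Ep_{xZ}$. Its derivative in $x$ is $x^{-1}\mathbb E[(Z^2-1)p_{xZ}]$. By Lemma 3, its Fisher information is at most a universal constant times $\kappa_{lm}$.

Integrate over $x$ and add the squared distances of the groups. Since $\sum_m\kappa_{lm}\le\min\{2^l,nH(2^{-l/2})^2\}$, we obtain

$$
d(P^{(l)},P^{(l+1)})\le K_0(\sigma-1)\min\{2^{l/2},\sqrt n\,H(2^{-l/2})\}.
$$

The same argument, with a single group and the bound $d^2\le2$, shows that level $-1$ contributes at most $K_0(\sigma-1)$. The triangle inequality proves (7.9).

Now suppose that Assumption B holds. The terms of the series with $2^{-l/2}\ge r_n$ sum to at most $K/r_n$. By (7.1) and (1.2), the other terms sum to at most

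$$
2\sqrt n\,H(r_n)\sum_{l:\,2^{-l/2}<r_n}(2^{-l/2}/r_n)^\gamma\le K/r_n.
$$

Thus $d(P_1,P_{1+cr_n})\le1/2$ for a small $c=c(A)$. The total variation distance is at most $d$, and the two values of $\sigma^2$ differ by at least $2cr_n$. The two probabilities in (5.1) therefore sum to at least $1/2$. ∎

### 7.4. Proof of Theorem 3

Let $\phi$ be the standard normal density. Put $\omega_1=2$ and $\omega_{j+1}=2^{\omega_j}$, and define

$$
f(x)=\phi(x)\Big(1+\sum_{j\ge1}2^{-j-1}\sin(\omega_jx)\Big).
$$

Let $f_m$ be the density obtained by keeping the terms with $j\le m$. Take $n=\omega_{m+1}$, so that $2^m\le\omega_m=\log_2n$.

All the integrals $\int\phi(x)\sin(\omega_jx)\sin(nx)\,dx$ are nonnegative, and the one with $j=m+1$ is at least $1/4$. Hence

$$
\int f(x)\sin(nx)\,dx\ge2^{-m-4}.
$$

Translating $f$ by $\pi/n$ reverses the sign of this integral. It follows that

$$
h(\pi/n)\ge\tfrac12\|f-f^{\pi/n}\|_1\ge2^{-m-4}.
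$$

By (1.2), $r_n(f)\le2^{m+4}n^{-1/2}\le Kn^{-1/2}\log n$.

The inverse covariance matrix of $(W_{i/n})_{i\le n}$ is tridiagonal with norm at most $4n$. For $\sigma\ge1$, the vector $(\sigma W_{i/n})_{i\le n}$ is therefore distributed as a Gaussian vector plus independent $N(0,\tau)$ coordinates, where $\tau=1/(4n)$. A Gaussian calculation gives

$$
\|(\phi\sin(\omega\,\cdot))*N(0,\tau)\|_1\le\exp\Big(-\frac{\omega^2\tau}{2(1+\tau)}\Big)\le e^{-n/10}\qquad(\omega\ge n).
$$

Replacing $f$ by $f_m$ thus changes $P_\sigma$ by at most $ne^{-n/10}$ in total variation.

The Fisher information of $f_m$ is at most $K\omega_m^2$, so $H_{f_m}(r)\le Kr\log n$. For this density, (7.9) gives

$$
d(P_1,P_\sigma)\le K(\sigma-1)\,n^{1/4}(\log n)^{1/2}.
$$

Take $\sigma=1+cn^{-1/4}(\log n)^{-1/2}$ with $c$ small. For large $m$, the two laws under $f$ are then within $1/2$ in total variation. We conclude as in the proof of Theorem 2. ∎
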